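\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LT}{\textsc{Lowest Ticket}}
\renewcommand{\epsilon}{\varepsilon}

\title{Majorized Bayesian Persuasion via a Closed-Form Lottery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Munagala, Shen, and Wang showed that information alone can make a meritocratic selection approximately fair. If the agents' values are independent and lie in $[1,V]$, and the decision maker accepts any agent within a factor $1+\epsilon$ of the best, then an $O((\log V)/\epsilon)$-majorized signaling policy can be computed in polynomial time. The known proofs pass through the existence of majorized network flows or of majorized points in polymatroids. We give a short, elementary proof of the full theorem. Each agent sends one bit, each nearly best agent draws a ticket from an explicit interval, and the lowest ticket wins. The policy needs no linear or convex program, and its analysis is a union bound and a count of interval lengths.
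\end{abstract}

\tableofcontents

\section{Introduction}

An employer who hires the applicant of highest expected quality follows a rule that is easy to defend, yet the rule may give some applicants almost no chance. Banerjee, Munagala, Shen, and Wang~\cite{BMSW25} proposed to keep the rule and to design what the employer learns, in the framework of Bayesian persuasion~\cite{KG11}. Their main theorem gives one signaling policy under which, for every $k$ at once, the $k$ worst-off agents receive an $\Omega(\epsilon/\log V)$ fraction of the most that any policy gives its $k$ worst-off agents. Here $V$ is the ratio of the largest to the smallest quality, and $\epsilon$ is the decision maker's tolerance for suboptimal choices.

\paragraph{Fairness via Tie-Breaking.}
Their policy picks one of about $(\log V)/\epsilon$ quality levels at random, and uses signals to create near-ties at that level. The difficulty is then to break the ties. An agent who does well at one level should give way at another, so the levels must be coordinated. In~\cite{BMSW25} this is done by describing the feasible selection probabilities as a polymatroid, relaxing it to a flow network, computing a majorized flow with the help of~\cite{Vei71,Meg74,Tam95}, and rounding that flow. This suggests a question:
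\begin{quote}
Can a fair tie-breaking rule be written down directly, and verified from first principles?
\end{quote}

\paragraph{Summary of Results.}
We show that it can, and so obtain a simpler proof of the main theorem of~\cite{BMSW25}, including its running time (Theorem~\ref{thm:main}). We keep their random level and their choice of signals. The polymatroid, the flow relaxation, the theorem on majorized flows, the algorithm for finding such a flow, and the rounding are all replaced by one lottery. The proof in Section~\ref{sec:proof} invokes no outside result.

\paragraph{Technical Highlight: One Level Pays for All Lower Levels.}
For each agent and level, we bound the utility that any policy could give the agent at that level. We lay these bounds end to end on the real line, from the highest level down, and let the agent draw its ticket from the segment of the current level. An agent with good prospects at higher levels therefore draws large tickets and has low priority.

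To analyze the lottery, fix a number $c$ and take the highest level that is crowded with tickets below $c$. At higher levels such tickets meet little competition, so each agent collects a constant fraction of its bound, up to $c$. The crowded level pays out a constant fraction of its capacity to such tickets. The lower levels can then be ignored, because this one capacity bounds what any policy distributes at the crowded level and at all lower levels \emph{together} (Lemma~\ref{lem:upper}). The flow relaxation, in contrast, gives each level a separate capacity.

\subsection{Related Work}

\paragraph{Majorized Persuasion.}
The model, the theorem, the geometric levels, and the idea of maximizing the probability of landing in a random level are all due to~\cite{BMSW25}. Our Lemma~\ref{lem:pool} is a one-agent form of their structural lemma on maximal mappings, with a direct proof. The only other treatment we know is by Bai, Munagala, Shen, and Zhu~\cite{BMSZ26}, who extend the existence result to polymatroid constraints. They show that the relevant utility vectors form the base polytope of a polymatroid and apply Tamir's theorem~\cite{Tam95}. Their algorithm uses multiplicative weights and has an additive error. We treat only the original problem of selecting one agent.

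\paragraph{Standard Tools.}
Pooling an extreme quantile to meet a threshold is a basic device in persuasion~\cite{KG11,GK16}; see~\cite{JWX26} for a recent use with independent signals. Bounding a benchmark by one threshold term plus individual tails follows the pattern of Samuel-Cahn's prophet inequality~\cite{SC84}. Keeping the expected competition below $1/2$ is familiar from stochastic knapsack~\cite{DGV08}, and it also underlies the rounding in~\cite{BMSW25}. Testing majorization by truncated sums is classical~\cite{HLP34}. What we add is the ticket intervals and the argument at the highest crowded level.

\section{Model and Result}

We use the model of~\cite{BMSW25}. There are $n$ agents with independent values $v_i \sim D_i$ in $[1,V]$. A \emph{sender} sees the values. A \emph{receiver}, who knows only the distributions, must select one agent.

\subsection{Signaling Model}

A \emph{mapping} for agent $i$ turns $v_i$ into a signal $\sigma_i$, possibly using private randomness. It induces the posterior mean $X_i = \E[v_i \mid \sigma_i] \in [1,V]$. A \emph{scheme} consists of a mapping for each agent and a \emph{selection rule}, which picks an agent as a randomized function of the signals. The mappings run independently, so $X_1,\dots,X_n$ are independent within a scheme.

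A \emph{policy} $\Omega$ is a distribution over schemes, and the receiver knows which scheme was drawn. The policy is \emph{$\eta$-approximate} if the selected agent $i$ always satisfies $X_i \ge \max_j X_j/\eta$, and \emph{exact} if this holds with $\eta=1$. The utility of agent $i$ is
\[
U_i(\Omega) = \E\bigl[X_i \cdot \one\{i \text{ is selected}\}\bigr].
\]

\subsection{Approximate Majorization and the Main Theorem}

For $u \in \mathbb{R}^n$, let $P_k(u)$ be the sum of the $k$ smallest entries of $u$.

\begin{definition}[bicriteria majorization]
Given $\epsilon>0$, a policy $\Omega$ is \emph{bicriteria $\alpha$-majorized} if it is $(1+\epsilon)$-approximate and $P_k(U(\Omega)) \ge P_k(U(\Omega'))/\alpha$ for every exact policy $\Omega'$ and every $k \in [n]$.
\end{definition}

Such a policy approximates all nonnegative, symmetric, concave welfare functions within a factor $\alpha$~\cite{GM06}. Throughout, let $\eta = 1+\epsilon$ and $K = \max\{1, \lceil \log_\eta V \rceil\}$.

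\begin{theorem}[Proved in Section~\ref{sec:proof}]
\label{thm:main}
For every $\epsilon>0$ and all distributions $D_1,\dots,D_n$ on $[1,V]$, there is a bicriteria $4\eta K$-majorized policy. If the distributions are discrete, with $M$ support points in total, then the policy is computable in time polynomial in $K$ and the input size, using $O(MK)$ arithmetic operations after the supports are sorted.
\end{theorem}

\begin{remark}
For $\epsilon \le 1$ we have $4\eta K \le 8\lceil (\log_2 V)/\epsilon \rceil$, and a larger constant $\epsilon$ may be replaced by $1$. Theorem~\ref{thm:main} thus gives the $O((\log V)/\epsilon)$ guarantee of \cite[Theorem~2.8]{BMSW25}, with the same benchmark and the same tolerance. Tracking constants in their proof gives $2\eta K$, so the closed form costs a factor of two inside the $O(\cdot)$.
\end{remark}

\section{The \texorpdfstring{\LT{}}{Lowest Ticket} Policy\texorpdfstring{: Proof of Theorem~\ref{thm:main}}{}}
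\label{sec:proof}

We first bound what any exact policy can achieve. The numbers in that bound then define the lottery.

\subsection{Pooling and an Upper Bound}

\begin{lemma}
\label{lem:pool}
For any agent and any interval $[\ell,h]$, there is a mapping with at most two signals whose posterior mean $X$ maximizes both $\Pr[\ell \le X \le h]$ and $\Pr[X \le h]$ over all mappings.
\end{lemma}

\begin{proof}
Write the agent's value as $v = F(\xi)$, where $F$ is the quantile function and $\xi$ is uniform on $[0,1]$. The sender can draw $\xi$ from its conditional distribution given $v$. There are three cases.
\begin{enumerate}
\item If $\E[v] \in [\ell,h]$, reveal nothing. Both probabilities equal $1$.

\item If $\E[v] > h$, let $\Phi(x) = \int_0^x (F(y)-h) \dd y$, and let $q$ be the largest $x \in [0,1]$ with $\Phi(x) \le 0$. Since $\Phi$ is continuous and $\Phi(1)>0$, we have $\Phi(q)=0$. Revealing whether $\xi \le q$ therefore gives posterior mean $h$ with probability $q$, so both probabilities are at least $q$. Conversely, take any mapping and let $x = \Pr[X \le h]$. No event of probability $x$ has a smaller average value than $\{\xi \le x\}$, so
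\[
\Phi(x) \le \E\bigl[(v-h)\one\{X \le h\}\bigr] = \E\bigl[(X-h)\one\{X \le h\}\bigr] \le 0.
\]
Hence $x \le q$, and both probabilities are at most $q$.

\item If $\E[v] < \ell$, let $p$ be the largest $x \in [0,1]$ with $\int_{1-x}^1 (F(y)-\ell) \dd y \ge 0$, and reveal whether $\xi \ge 1-p$. Symmetrically to the second case, this gives posterior mean $\ell$ with probability $p$, while every mapping has $\Pr[X \ge \ell] \le p$. The other signal has posterior mean at most $\E[v] < \ell$, so our mapping also has $\Pr[X \le h]=1$. \qedhere
\end{enumerate}
\end{proof}

For each \emph{level} $t \in [K]$, let $I_t = [\eta^{t-1},\eta^t]$. These intervals cover $[1,V]$. Let $Y_{it}$ be the posterior mean of agent $i$ under the mapping of Lemma~\ref{lem:pool} for $I_t$, and let $r_{it} = \Pr[Y_{it} \in I_t]$ and $q_{it} = \Pr[Y_{it} \le \eta^t]$ be the two maximized probabilities. Define
\begin{equation}
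\label{eq:def}
b_t = \eta^t \prod_{j} q_{jt}, \qquad\quad
d_{it} = \eta^t\, r_{it} \prod_{j \ne i} q_{jt}, \qquad\quad
a_{i\tau} = \sum_{t=\tau+1}^{K} d_{it} \quad (0 \le \tau \le K),
\end{equation}
and set $b_0=0$. The next lemma says that agent $i$ can earn at most $a_{i\tau}$ above level $\tau$, and that all agents together can earn at most $b_\tau$ at the remaining levels.

\begin{lemma}
\label{lem:upper}
For every exact policy $\Omega'$ and every $\tau \in \{0,\dots,K\}$, there are $e_1,\dots,e_n \ge 0$ such that $\sum_i e_i \le b_\tau$ and $U_i(\Omega') \le a_{i\tau} + e_i$ for all $i$.
\end{lemma}

\begin{proof}
The claim is preserved under averaging, so we may assume that $\Omega'$ is a single scheme. For $\tau \ge 1$, let $e_i$ be the part of $U_i(\Omega')$ earned when $X_i \le \eta^\tau$. For $\tau=0$, let $e_i=0$.

By exactness, if the selected agent has posterior mean at most $\eta^t$, then so does every agent. For $\tau \ge 1$, independence and Lemma~\ref{lem:pool} thus give
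\[
\sum_i e_i \le \eta^\tau \prod_j \Pr[X_j \le \eta^\tau] \le b_\tau.
\]
The rest of $U_i(\Omega')$ is earned when $X_i \in I_t$ for some $t>\tau$. For the same reasons, each such $t$ contributes at most $\eta^t \Pr[X_i \in I_t] \prod_{j \ne i} \Pr[X_j \le \eta^t] \le d_{it}$.
\end{proof}

\subsection{The Lottery and Approximate Majorization}

The \emph{ticket interval} of agent $i$ at level $t$ is $J_{it} = [a_{it},\, a_{it}+d_{it})$. Thus $J_{iK}, J_{i,K-1}, \dots, J_{i1}$ lie end to end starting at $0$, and those with $t>\tau$ partition $[0,a_{i\tau})$.

\paragraph{The Algorithm.}
The \LT{} policy $\Omega$ is the following.
\begin{itemize}
\item Announce a uniformly random level $t \in [K]$, and send the signals of Lemma~\ref{lem:pool} for $I_t$.
\item Call agent $i$ \emph{eligible} if $Y_{it} \in I_t$ and $Y_{jt} \le \eta^t$ for all $j$. Each eligible agent $i$ draws an independent uniform ticket from $J_{it}$.
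\item Select the eligible agent with the lowest ticket. If no agent is eligible, select one with the highest posterior mean.
\end{itemize}
At level $t$, agent $i$ is eligible with probability $d_{it}/\eta^t$, so almost surely nobody draws from an empty interval. An eligible agent has $Y_{it} \ge \eta^{t-1} \ge \max_j Y_{jt}/\eta$, so $\Omega$ is $\eta$-approximate.

\begin{example}
Let $\eta=2$ and $V=4$. Agent $1$ has value $1$, and each other agent has value $1$ or $4$ with equal probability. At level $2$, agents $2,\dots,n$ reveal nothing and draw from $[0,4)$, so they share this level equally. At level $1$, each of them has posterior mean $2$ with probability $3/4$, and $b_1 = 2(3/4)^{n-1}$. When they all have posterior mean $2$, they draw from $[4,4+b_1)$ and agent $1$ draws from $[0,b_1)$. So agent $1$ wins every lottery at the only level where it can compete.
\end{example}

\paragraph{Analysis.}
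Write $|\cdot|$ for length. We measure the competition faced by ticket $s$ at level $t$ by
\[
L_t(s) = \sum_{j=1}^n \bigl|J_{jt} \cap [0,s]\bigr|.
\]
This function is continuous and nondecreasing, with $L_t(0)=0$. Call a ticket $s \in J_{it}$ \emph{good} for agent $i$ if $L_t(s) \le b_t/2$. Let $G_i$ be the set of good tickets of agent $i$ over all levels, and let $g_i = |G_i|$. We show that good tickets yield utility, and then that there are enough of them.

\begin{lemma}
\label{lem:win}
For every agent $i$, we have $U_i(\Omega) \ge g_i/(2\eta K)$.
\end{lemma}

\begin{proof}
Fix a level $t$ with $d_{it}>0$, so that $b_t>0$, and condition on agent $i$ being eligible at this level. By independence, each $j \ne i$ is then eligible with probability $r_{jt}/q_{jt} = d_{jt}/b_t$. Since $|J_{jt}| = d_{jt}$, agent $j$ holds a ticket of at most $s$ with probability $|J_{jt} \cap [0,s]|/b_t$. By the union bound, agent $i$ with ticket $s$ loses with probability at most $L_t(s)/b_t$. So a good ticket wins with probability at least $1/2$, and level $t$ contributes at least
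\[
\frac{1}{K} \cdot \frac{d_{it}}{\eta^t} \cdot \frac{|G_i \cap J_{it}|}{d_{it}} \cdot \frac12 \cdot \eta^{t-1} = \frac{|G_i \cap J_{it}|}{2\eta K}
\]
to $U_i(\Omega)$. The five factors account for the level being drawn, the agent being eligible, its ticket being good, the ticket winning, and the payoff. Summing over $t$ proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:count}
For every exact policy $\Omega'$ and every $c \ge 0$, we have
$\sum_i \min\{g_i, c\} \ge \sum_i \min\{U_i(\Omega')/2,\, c\}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the highest level with $L_\tau(c) > b_\tau/2$, or $\tau=0$ if there is none. We count the good tickets in $[0,c]$.
\begin{itemize}
\item At levels above $\tau$, all tickets in $[0,c]$ are good. Those of agent $i$ have total length $\min\{a_{i\tau},c\}$.
\item If $\tau \ge 1$, then $L_\tau(c') = b_\tau/2$ for some $c' \in [0,c]$. The tickets of level $\tau$ in $[0,c']$ are good, and their total length over all agents is $b_\tau/2$.
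\end{itemize}
With $e_1,\dots,e_n$ given by Lemma~\ref{lem:upper} for this $\tau$, it follows that
\begin{align*}
\sum_i \min\{g_i,c\} \ge \sum_i \bigl|G_i \cap [0,c]\bigr|
&\ge \sum_i \min\{a_{i\tau},c\} + \frac{b_\tau}{2} \\
&\ge \sum_i \min\Bigl\{a_{i\tau} + \frac{e_i}{2},\, c\Bigr\}
\ge \sum_i \min\Bigl\{\frac{U_i(\Omega')}{2},\, c\Bigr\}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
Fix an exact policy $\Omega'$ and $k \in [n]$. Let $u = U(\Omega')/2$, and let $c$ be the $k$-th smallest entry of $u$. By Lemma~\ref{lem:count},
\[
P_k(g) \ge \sum_i \min\{g_i,c\} - (n-k)c \ge \sum_i \min\{u_i,c\} - (n-k)c = P_k(u).
\]
Lemma~\ref{lem:win} now gives $P_k(U(\Omega)) \ge P_k(g)/(2\eta K) \ge P_k(U(\Omega'))/(4\eta K)$.

For discrete distributions, the integrals in Lemma~\ref{lem:pool} are piecewise linear, so each mapping is found in one scan of the agent's sorted support. This takes $O(MK)$ operations in all. The numbers in~\eqref{eq:def} take $O(nK)$ more, since $d_{it} = b_t r_{it}/q_{it}$ if $b_t>0$ and $d_{it}=0$ otherwise. For rational inputs and $\epsilon$, all these numbers have bit length polynomial in $K$ and the input size.\footnote{Running the lottery does not require real arithmetic. Write each ticket as $a_{it}+d_{it}\zeta_i$ with $\zeta_i$ uniform on $[0,1]$, and draw the binary digits of $\zeta_i$ on demand. After $m$ digits each, the order of two given tickets is undetermined with probability at most $4 \cdot 2^{-m}$. Hence $O(\log n)$ digits per ticket suffice in expectation.}
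\end{proof}

\subsection{Extension to Selection Probabilities}

In \cite[Section~4.4]{BMSW25}, the theorem is extended to agents whose utility is their probability of being selected. Our proof covers this case as well. Delete the leading factor $\eta^t$ from $b_t$ and $d_{it}$ in~\eqref{eq:def}, so that agent $i$ is eligible at level $t$ with probability $d_{it}$. Every payoff is now $1$, so Lemmas~\ref{lem:upper} and~\ref{lem:count} hold as stated, and the calculation in Lemma~\ref{lem:win} gives $U_i(\Omega) \ge g_i/(2K)$. The resulting policy is bicriteria $4K$-majorized.

\section{Open Directions}

Apart from the factor $4\eta$, our analysis loses only the factor $K$ from choosing a level at random. It does not narrow the gap to the $\Omega(\log\log V)$ lower bound of~\cite{BMSW25}. Can one scheme serve many levels at once, or is a logarithmic loss necessary?

It would also be interesting to know whether explicit tickets suffice when several agents are selected. For the polymatroid constraints of~\cite{BMSZ26}, such a rule might remove the additive error from their algorithm.

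\end{document}
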